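\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}
\newtheorem{Co}{Corollary}
\newtheorem{Rk}{Remark}

\begin{document}

\title[Stabilization of balance laws in optimal time]{Finite-time stabilization in optimal time of systems of balance laws on networks}
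\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a 1-D quasilinear hyperbolic system of any size, with source terms and not necessarily diagonal, on an interval or on a star-shaped network with an arbitrary nonlinear coupling at the node. Given any time $T$ larger than an explicit time $T^*$, we construct a time-independent boundary feedback law under which small Lipschitz data reach the equilibrium at time $T$. We show that $T^*$ is the best time that can be guaranteed from the linearized system. As an application, a tree of canals with slope and friction is stabilized in a time that does not depend on its depth.
\end{abstract}

\maketitle

\section{Introduction}

An equilibrium is \emph{finite-time stable} if it is stable and nearby trajectories reach it after a finite time \cite{BB}. For hyperbolic equations there is a simple mechanism for this: the waves leave the domain, provided that the boundary does not reflect them. Perrollaz and Rosier \cite{PR} applied it to the diagonal system
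\[
\partial_tu+\lambda(u,v)\partial_xu=0,\qquad \partial_tv+\mu(u,v)\partial_xv=0,\qquad \mu\le-c<c\le\lambda,
\]
on $[0,1]$. They let each incoming boundary value $e$ obey the ODE
\begin{equation}\label{ode}
\dot e=-K\,\sgn(e)|e|^\gamma,\qquad K>0,\quad 0<\gamma<1.
\end{equation}
Small Lipschitz solutions then vanish at about time $1/c$ with two controls, and $2/c$ with one. For a tree of horizontal frictionless canals, their extinction time is proportional to the depth of the tree.

When there is a source term, or when the system is not diagonal, waves generate other waves inside the domain and this mechanism breaks down. Our aim is to treat the general system
\begin{align}
&\partial_ty+A(x,y)\partial_xy=f(x,y), && t>0,\ 0<x<1,\label{pde}\\
&y_+(t,0)=g\big(y_-(t,0),r(t)\big), && t>0.\label{bc}
\end{align}
Here $y_-\in\R^m$ and $y_+\in\R^p$ are the components of $y$ with negative and positive speeds, and the control is $y_-(t,1)$. The function $r$ is a known input, which may be absent. We allow \eqref{pde} to consist of several independent systems coupled only by \eqref{bc}. This describes a star-shaped network controlled at its outer ends, and in particular an interval controlled at both ends.

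Let us recall what is known. For \emph{linear} systems, backstepping gives finite-time stabilization in Russell's time \cite{Russell}, the sum of the longest crossing times in the two directions \cite{CVKB,AD,CHO}. Open-loop controls usually do better. The minimal control time was studied by Coron and Nguyen \cite{CN19,CN21} and by Hu and Olive \cite{HO21,HO22}, in terms of the boundary matrix $Q=\partial_{y_-}g(0,0)$. The time $T^*$ used below, see \eqref{Tstar}, comes from \cite{HO22}, where it is the largest value of the minimal null control time over all linear source terms. The survey \cite{HO26} asks whether feedback laws are as fast as open-loop controls, and in particular whether the minimal stabilization time is independent of the source term when $\operatorname{rank}Q=p$.

For \emph{quasilinear} systems with source terms, there are exponential stabilization results \cite{CVKB,HVDK,GPR}. Open-loop controllability of quasilinear systems is proved in \cite{LR,Li,Hu}, in times that are in general larger than $T^*$. Two finite-time stabilization results are closest to ours. Strecker, Aamo and Cantoni \cite{SAC} treat diagonal $2\times2$ systems with source terms by a sampled predictive law. Coron and Nguyen \cite{CN20,CN22} reach any time $T>T^*$ for systems of any size, using auxiliary state variables. They assume that $A(x,y)$ is diagonal, that $f=0$, and that certain minors of $Q$ do not vanish.

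Our first result (Theorem \ref{main1}) removes these three assumptions. For any $A$, $f$, $g$ and any $T>T^*$, there is a Lipschitz function $F$ of the current state with the following property. If the entries of $y_-(t,1)-F(y(t,\cdot))$ obey \eqref{ode}, then the closed loop is well-posed and stable for small Lipschitz data, and $y=0$ for $t\ge T$. No auxiliary state is needed. For linear systems the feedback can be taken linear (Corollary \ref{cor:lin}). This answers the question of \cite{HO26} for $\operatorname{rank}Q=p$, for the systems with $C^2$ coefficients considered here.

Our second result (Theorem \ref{main2}) is that $T^*$ is optimal. If the first $\min(m,p)$ rows of $Q$ are independent, then no system can be brought to rest faster by controls obeying the estimates of Theorem \ref{main1}. For an arbitrary $Q$, every linear system is the linearization of a system for which $T^*$ cannot be lowered.

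Our third result (Theorem \ref{main3}) concerns the tree of canals of \cite{PR}, now with any smooth slope and friction. The extinction time is essentially the longest round trip in a single canal, whatever the depth.

These results have limits. Unlike the law of \cite{PR}, our feedback uses the whole state and is not explicit. For degenerate $Q$ we do not find the minimal time of each individual system; this is not known in general even for linear systems \cite{HO26,HOX}. For trees, our time is shown to be optimal only up to a factor $2$.

The proof selects one trajectory for each initial state, by conditions that force extinction and are invariant under translation in time. The selected trajectories form a semiflow, and this is what produces a feedback. The linearized selection problem is Fredholm of index zero, but may have a kernel. The main new step (Proposition \ref{prop:lin}) removes the kernel by mixing the conditions through convolutions with short memory. We borrow the ODE \eqref{ode} from \cite{PR}, the exchange of $t$ and $x$ from \cite{LR}, the Gaussian elimination on $Q$ from \cite{CN19,HO21,HO22}, and the use of predicted trajectories from \cite{CN20,SAC}. Translating elements of a finite-dimensional kernel is usual in compactness-uniqueness arguments \cite{CN21,HO21}. Titchmarsh's theorem was used for minimal control times in \cite{HO21b}.

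Section 2 collects estimates along the characteristics. The feedback is constructed in Section 3, and optimality is proved in Section 4. Section 5 deals with canals. One technical proof is postponed to the appendix.

\section{Some background about the sidewise problem}

\subsection{Notations}
We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|_\Lip$ for the $W^{1,\infty}$ norm, and $(\ee_i)$ for the canonical basis. Let $m,p\ge1$ and $n=m+p$. The functions $A$, $f$, $g$ are of class $C^2$, and we always assume the following.
\begin{itemize}
\item[(H1)] $f(x,0)=0$, $g(0,0)=0$ and $A(x,0)=\mathrm{diag}(\lambda_1(x),\dots,\lambda_n(x))$, with $\lambda_i<0$ on $[0,1]$ for $i\le m$ and $\lambda_i>0$ on $[0,1]$ for $i>m$.
\item[(H2)] The indices are partitioned into \emph{blocks}, and \eqref{pde} splits into independent systems, one for each block. If $i\ne j$ lie in the same block, then $\lambda_i(x)\ne\lambda_j(x)$ for all $x$.
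\end{itemize}
The blocks are the edges of the star. A single block is a strictly hyperbolic system on an interval. We set $T_i=\int_0^1|\lambda_i|^{-1}dx$ and number the components so that
\[
T_1\le\dots\le T_m,\qquad T_{m+1}\ge\dots\ge T_n>T_{n+1}:=0 .
\]

Near $y=0$ we write \eqref{pde} and its linearization as evolution equations in $x$:
\begin{align}
\partial_xy+B(x,y)\partial_ty&=h(x,y),\label{side}\\
\partial_xy+\mu(x)\partial_ty&=M(x)y.\label{lin}
\end{align}
Here $B=A^{-1}$, $h=A^{-1}f$, $\mu=\mathrm{diag}(\mu_i)$ with $\mu_i=1/\lambda_i$, and $M=\partial_yh(\cdot,0)$. Replacing $y_i$ by $y_i\exp\int_x^1M_{ii}$, we may assume that $M_{ii}=0$. This leaves $y(t,1)$ unchanged and multiplies the rows and columns of $Q$ by positive numbers. It preserves the only regularity we use, namely $B,g\in C^2$ and $\partial_yh\in C^1$. By (H2) there is then a $C^1$ matrix $\alpha(x)$ such that
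\begin{equation}\label{alpha}
M_{ij}=(\mu_i-\mu_j)\alpha_{ij}\qquad\text{for all }i,j .
\end{equation}

We work in $\Omega=[0,S]\times[0,1]$, with $S>T_m$. A \emph{small solution} is a Lipschitz function satisfying \eqref{side} a.e., with $\|y\|_\Lip=O(\delta)$, where $\delta$ is a small parameter. The constants $C$, and those in $O(\cdot)$, never depend on $\delta$. The letter $\omega$ denotes various quantities that tend to $0$ with $\delta$.

\subsection{Properties of the characteristics}
Let $\mu_i(x,y)$ be the eigenvalue of $B(x,y)$ that continues $\mu_i(x)$ within its block. The $i$-characteristics of a small solution $y$ are the curves $dt/dx=\mu_i(x,y(t,x))$. They are transverse to the four sides of $\Omega$. Let $\Gamma_i(t)$ be the one issuing from $(t,0)$, followed for increasing $x$ up to the point $(s_i(t),X_i(t))$ where it leaves $\Omega$. For $i\le m$, let $\theta_i$ be the time for which this point is the corner $(0,1)$. Thus $s_i=0$ on $[0,\theta_i]$ and $X_i=1$ on $[\theta_i,S]$.

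Gronwall's lemma and transversality give the following standard facts (compare \cite[Section 2]{PR}). The curves $\Gamma_i(t)$ and $\Gamma_i(t+\tau)$ are separated by a time $\tau(1+O(\delta))$. The functions $s_i$ and $X_i$ are $C$-Lipschitz. For $i\le m$, the map $X_i:[0,\theta_i]\to[0,1]$ is a bijection with $C$-Lipschitz inverse. Replacing $y$ by another small solution $\tilde y$ moves $\Gamma_i$, $s_i$, $X_i$ and $\theta_i$ by at most $C\|y-\tilde y\|_\infty$. In particular $\theta_i=T_i+O(\delta)$.

We write $[\,\cdot\,]_\Gamma$ for the increment along an arc $\Gamma$, oriented by increasing $x$, and $|\Gamma|$ for its length.

\begin{lem}\label{lem:char}
Let $y$ be a small solution, let $\tilde y$ be a Lipschitz solution with values near $0$, and let $d=y-\tilde y$. For every arc $\Gamma$ of an $i$-characteristic of $y$,
\begin{equation}\label{char}
\Big|[d_i]_\Gamma-\int_\Gamma(Md)_i\,dx\Big|\le C\big(\delta+|\Gamma|\,\|\tilde y\|_\Lip\big)\sup_\Gamma|d| .
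\end{equation}
Only the components in the block of $i$ are involved.
\end{lem}

\begin{proof}
We work in one block. Let $\ell(x,y)$ be a $C^2$ matrix of left eigenvectors of $B$, with $\ell(x,0)=\Id$. Then $\|\ell(\cdot,y)-\Id\|_\Lip\le C\delta$. Subtracting the two equations gives
\[
\partial_xd+B(x,y)\partial_td=Md+O\big((\delta+\|\tilde y\|_\Lip)|d|\big).
\]
Hence $(\partial_x+\mu_i(x,y)\partial_t)(\ell d)_i=(Md)_i$ a.e., up to an error of the same size. The flow is bi-Lipschitz, so we may integrate along almost every characteristic. Since $\ell d=d+O(\delta|d|)$, this gives \eqref{char} on these characteristics. It extends to all arcs by continuity.
\end{proof}

\subsection{Sidewise solutions}
The \emph{sidewise data} of $y$ are
\[
b=\big(y(\cdot,0),\ y_+(0,\cdot),\ y_-(S,\cdot)\big).
\]

\begin{prop}\label{prop:side}
Lipschitz data $b$ of norm $O(\delta)$ that match at the corners $(0,0)$ and $(S,0)$ determine a unique small solution. Moreover,
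\begin{equation}\label{sideest}
\|y\|_\Lip\le C\|b\|_\Lip,\qquad \|y-\tilde y\|_\infty\le C\|b-\tilde b\|_\infty .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{char}, the difference $d$ of two small solutions satisfies
\[
\|d(\cdot,x)\|_\infty\le \|b-\tilde b\|_\infty+C\delta\|d\|_\infty+C\int_0^x\|d(\cdot,x')\|_\infty\,dx' .
\]
Gronwall's lemma gives the second estimate, in $\Omega$ as well as in smaller rectangles, and hence uniqueness. Apply this estimate to $y$ and $y(\cdot+\tau,\cdot)$, divide by $\tau$ and use \eqref{side}. This gives the first estimate for small $C^1$ solutions.

For $C^1$ data that satisfy the compatibility conditions of order $0$ and $1$, a $C^1$ solution exists for small $x$, and it can be continued as long as its $C^1$ norm stays small \cite{LY,Li}. By the first estimate it exists in $\Omega$. The conditions of order $1$ only prescribe the slopes of $y_+(0,\cdot)$ and $y_-(S,\cdot)$ at $x=0$. So Lipschitz data $b$ are uniform limits of compatible $C^1$ data of norm at most $C\|b\|_\Lip$. The corresponding solutions converge uniformly and their derivatives converge weakly-$*$, which allows us to pass to the limit.
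\end{proof}

Solutions of the linear equation \eqref{lin} are understood along the characteristics. As is classical (see \cite{HO26}), data $b\in L^2$ give a unique solution in $C^0([0,S];L^2)\cap C^0([0,1];L^2)$, of norm at most $C\|b\|_2$. It satisfies $\|y\|_\infty\le C\|b\|_\infty$, and it is Lipschitz if $b$ is Lipschitz and matches at the corners.

\subsection{Exit values}
For a solution of \eqref{side} or of \eqref{lin}, we set
\[
J_i(t)=y_i(s_i(t),X_i(t)),\qquad I_i(t)=J_i(t)-y_i(t,0).
\]
For the solution of \eqref{lin} with data $b$, we write $I=I^0[b]$. The next result says that $I$ is more regular than $y$, and that it can be linearized without loss of derivatives. It is proved in the appendix.

\begin{prop}\label{prop:I}
\begin{enumerate}
\item[(i)] $\|I^0[b]\|_{C^{1/2}([0,S])}\le C\|b\|_2$. For a Lipschitz solution of \eqref{lin}, $I$ is of class $C^1$ outside a finite set.
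\item[(ii)] Two small solutions satisfy $\|I-\tilde I-I^0[b-\tilde b]\|_\infty\le C\delta\|b-\tilde b\|_\infty$.
\item[(iii)] A small solution satisfies $\|I\|_\Lip\le C\|y\|_\infty+C\delta\|y\|_\Lip$.
\end{enumerate}
\end{prop}

\section{Finite-time stabilization on a star-shaped network}

\subsection{Notations}
Let $\rho\in\{0,\dots,p\}$ be the largest integer such that the first $\rho$ rows of $Q=\partial_{y_-}g(0,0)$ are linearly independent. Let $Q'$ be the matrix formed by these rows. Gaussian elimination gives an invertible lower triangular matrix $L$ such that the first nonzero entries of the rows of $LQ'$ equal $1$ and lie in distinct columns $c_1,\dots,c_\rho$. We set
\begin{equation}\label{Tstar}
T^*=\max\Big\{T_m+T_{m+\rho+1},\ \max_{1\le k\le\rho}\,(T_{c_k}+T_{m+k})\Big\}.
\end{equation}
Under the assumption of \cite{CN20} on $Q$, one has $c_k=k$, and $T^*$ is the time $T_{opt}$ of that paper.

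Fix $T_0\ge0$. A pair $(\varphi,r)$ of Lipschitz functions, on $[0,1]$ and $\R^+$ respectively, is \emph{admissible} if $r=0$ on $[T_0,\infty)$ and $\varphi_+(0)=g(\varphi_-(0),r(0))$. When there is no input, take $T_0=0$. Our feedback law is
\begin{equation}\label{law}
e(t)=y_-(t,1)-F\big(y(t,\cdot),r(t+\cdot)\big),\qquad \dot e_i=-K\,\sgn(e_i)|e_i|^\gamma\quad(1\le i\le m).
\end{equation}
It requires no compatibility condition at $x=1$. If $e(0)=0$, it reduces to the static law $y_-(t,1)=F$.

\begin{thm}\label{main1}
Assume {\rm(H1)--(H2)}. Let $K>0$, $\gamma\in(0,1)$ and $T>\max(T^*,\,T_0+T_{m+\rho+1})$. There are constants $\eta_0,C>0$ and a Lipschitz map $F:C^0([0,1])\times L^\infty(\R^+)\to\R^m$, with $F(0,0)=0$, such that the following holds. For every admissible $(y_0,r)$ with $\|(y_0,r)\|_\Lip\le\eta_0$, the system \eqref{pde}, \eqref{bc}, \eqref{law} has a unique locally Lipschitz solution on $\R^+\times[0,1]$ with $y(0,\cdot)=y_0$. It satisfies
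\[
y(t,\cdot)=0\qquad\text{for }t\ge T .
\]
Moreover, if $\tilde y$ is the solution for another such pair $(\tilde y_0,\tilde r)$, then
\begin{equation}\label{stab}
\|y\|_\Lip\le C\|(y_0,r)\|_\Lip^\gamma,\qquad \|y-\tilde y\|_\infty\le C\|(y_0-\tilde y_0,\,r-\tilde r)\|_\infty .
\end{equation}
\end{thm}

For the proof, we fix $\eps\in(0,T_1/3)$ such that $T\ge\max(T^*,T_0+T_{m+\rho+1})+5\eps$, and we set
\[
\bar T=T_m+T_{m+1},\qquad S_0=T+\bar T,\qquad S=S_0+T_m .
\]
The indices $m+1,\dots,m+\rho$ are called \emph{slow}. A \emph{linear solution} is a solution of \eqref{lin} with $y_+(\cdot,0)=Qy_-(\cdot,0)$.

\subsection{A criterion for finite-time extinction}
To a solution $y$ in $\Omega$ we attach $w=y_-(\cdot,0)$ and the function $z:[0,S]\to\R^m$ given by
\[
z_{c_k}=\sum_{l\le k}L_{kl}J_{m+l}\quad(k\le\rho),\qquad z_j=w_j\quad(j\notin\{c_1,\dots,c_\rho\}).
\]
Let $Z$ be the $m\times m$ matrix whose row $c_k$ is row $k$ of $LQ'$, and whose other rows are those of the identity. It is upper triangular with unit diagonal. Under \eqref{bc} we have
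\begin{equation}\label{zZ}
(z-Zw)_{c_k}=\sum_{l\le k}L_{kl}\big(I_{m+l}+g_l(w,r)-(Qw)_l\big),
\end{equation}
and the other entries of $z-Zw$ vanish.

Consider the convolution operators $\zeta\mapsto\zeta+(\chi*\zeta_j)\ee_i$ on $\R^m$-valued functions, where $i\ne j$ and $\chi\in C_c^\infty(0,\infty)$. Let $\cU$ be the set of finite products of such operators for which the numbers $\max\operatorname{supp}\chi$ add up to less than $\eps$. The identity belongs to $\cU$. Each factor is inverted by changing the sign of $\chi$. So for $U\in\cU$, both $U-\Id$ and $U^{-1}-\Id$ have smooth kernels supported in $(0,\eps)$.

We extend $z$ by $0$ and write $\hat z_i(s)=z_i(T_i+s)$; the same notation is used for other functions. Given $U\in\cU$, we define $\xi$ and $\beta$ on $[0,S]$ by
\begin{equation}\label{xi}
\hat\xi=\hat z+(U-\Id)\,\widehat{\mathbf 1_{[0,S_0]}z},\qquad \beta=\xi-Zw .
\end{equation}
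Thus $\xi=z+\cK z$, where $\cK:L^2\to C^1$ is bounded and $(\cK z)(S)=0$. If $y=0$ for $t\ge S_0$, then simply $\hat\xi=U\hat z$.

\begin{lem}\label{lem:ext}
Let $y$ be either a small solution satisfying \eqref{bc}, with $r=0$ on $[T_0,\infty)$, or a bounded linear solution. Assume that $y_-(S,\cdot)=0$ and that $\xi_i=0$ on $[T_i+\eps,S]$ for all $i\le m$. Then $y=0$ for $t\ge T$.
\end{lem}

\begin{proof}
For $s\le S_0-T_m$ we have $\hat\xi=U\hat z$. Applying $U^{-1}$, we get $\hat z=0$ on $[2\eps,3\eps]$. For $s\ge3\eps$, \eqref{xi} gives $|\hat z(s)|\le C\int_{s-\eps}^s|\hat z|$. By Gronwall's lemma, $z_i=0$ on $[T_i+2\eps,S]$.

Since $L$ is lower triangular, it follows that $J_{m+k}(t)=0$ for $k\le\rho$ and $t\ge\max_{l\le k}T_{c_l}+2\eps$. For $l\le k$ we have $T_{c_l}+T_{m+k}\le T^*$. Hence the slow components vanish on the side $t=S$, and on the part $t\ge T^*+3\eps$ of the side $x=1$.

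Let $\tau=T_{m+\rho+1}$. In a given block, let $\nu^-$ be the maximum of $0$ and of the $\mu_i$ with $i$ not slow. Let $\nu^+$ be the minimum of the $\mu_i$ with $i$ slow, or $\nu^-+\tau+1$ if there is no such index. The $\mu_i$ of a block never meet, so they are ordered like their integrals. Therefore $\nu^-<\nu^+$ and $\int_0^1\nu^-\le\tau\le\int_0^1\nu^+$. Choose a strict convex combination $\nu$ of $\nu^\pm$ with $|\int_0^1\nu-\tau|\le\eps$. For this block, set
\[
\sigma(t,x)=t-\int_0^x\nu,\qquad \Sigma=\{(t,x)\in\Omega;\ \sigma\ge T-\tau-\eps\}.
\]
The set $\Sigma$ contains $\Omega\cap\{t\ge T\}$ and does not meet $\{t=0\}$. On $\Sigma\cap\{x=1\}$ we have $t\ge T^*+3\eps$. The set $\Sigma\cap\{x=0\}$ is the same for all blocks, and on it $t\ge\max(T_m,T_0)+4\eps$. There, $r=0$ and $w_j=0$ for $j\notin\{c_k\}$, while $(Zw)_{c_k}=\sum_lL_{kl}y_{m+l}(t,0)+O(|w|^2)$. As $Z$ is invertible, we obtain
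\begin{equation}\label{atzero}
|y(t,0)|\le C\max_{i\text{ slow}}|y_i(t,0)|\qquad\text{on }\Sigma\cap\{x=0\}.
\end{equation}

Let $N_i=\sup_\Sigma e^{\kappa\sigma}|y_i|$, where $\sigma$ and $\Sigma$ are those of the block of $i$, and let $N=\max_iN_i$. Along each characteristic, $|d\sigma/dx|$ is bounded from below. Follow it from a point of $\Sigma$ in the direction of increasing $\sigma$. A slow characteristic ends on $x=1$ or on $t=S$, where its component vanishes. Any other characteristic ends on $x=0$, or possibly on $t=S$ if $i\le m$, where $y_i=0$. By \eqref{char} with $\tilde y=0$, we get $N_i\le C(\kappa^{-1}+\delta)N$ for slow $i$. By \eqref{atzero}, the same bound then holds for all $i$. Taking $\kappa$ large gives $N=0$. For a linear solution the argument is the same, with essential suprema and $\delta=0$.
\end{proof}

\subsection{The linearized problem}
For $w\in L^2(0,S)^m$, consider the linear solution with sidewise data $((w,Qw),0,0)$. Let $\cA_Uw$ be the function whose $i$-th entry is $J_i$ on $(0,T_i)$ and $\xi_i$ on $(T_i,S)$. Since $J_i=y_i(0,X_i)$ on $(0,T_i)$, we identify $\cA_Uw$ with the pair $(y_-(0,\cdot),\hat\xi|_{s>0})$.

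Let $\cZ(t)$ be the matrix whose $i$-th row is that of the identity for $t<T_i$, and that of $Z$ for $t>T_i$. It is triangular with unit diagonal. We have $\cA_U=\cZ\,(\Id-\cP^0)$, where $v=\cP^0w$ is defined for $i=m,\dots,1$ by
\begin{equation}\label{P0}
v_i=-I_i\ \text{ on }(0,T_i),\qquad v_i=-\beta_i-\sum_{j>i}Z_{ij}v_j\ \text{ on }(T_i,S).
\end{equation}
By \eqref{zZ} and Proposition \ref{prop:I}(i), $\cP^0$ is compact from $L^2$ to $L^\infty$. So $\cA_U$ is a Fredholm operator of index $0$ on $L^2$, and $w$ is bounded whenever $\cA_Uw$ is.

\begin{prop}\label{prop:lin}
There exists $U\in\cU$ such that $\cA_U$ is invertible.
\end{prop}

We use Titchmarsh's theorem \cite{Tit} in the following form: if $\psi_1,\psi_2\in L^1(0,a)$, $\psi_1*\psi_2=0$ on $(0,a)$ and $0\in\operatorname{supp}\psi_1$, then $\psi_2=0$.

\begin{proof}
Choose $U\in\cU$ that minimizes $N=\dim\ker\cA_U$, and assume that $N>0$. We shall prove that $\cA_U$ is onto, which contradicts the value of the index.

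Let $\cY$ be the space of bounded linear solutions on $\R\times[0,1]$ that vanish for $t\le0$ and for $t\ge S_0$. For $y\in\cY$, define $z$ on all of $\R$ by taking the exit values on $x=1$, and set $\Xi y=U\hat z$. The map $\Xi$ commutes with translations in time, and $\cA_Uw=(0,\Xi y|_{s>0})$.

Choose $\eps'\in(0,\eps)$ so small that $U$ remains in $\cU$ when multiplied by one more factor with $\chi\in C_c^\infty(0,\eps')$. Let $\cH$ be the set of $\psi\in L^2(0,\eps')^m$, extended by $0$, such that $(0,\psi)$ lies in the range of $\cA_U$. It is a closed subspace. If $\psi\in\cH$ is bounded, then by Lemma \ref{lem:ext} every preimage of $(0,\psi)$ defines an element of $\cY$ that vanishes for $t\ge T$.

\smallskip\noindent\emph{Step 1: a dense family.}
Let $y\in\cY$ come from a nonzero $w\in\ker\cA_U$. Then $\zeta=\Xi y$ vanishes for $s>0$. If it vanished near $0$ too, then $w(\cdot-\tau)$ would lie in the kernel for all small $\tau>0$. This is impossible, because the translates of a nonzero compactly supported function are linearly independent. So $0\in\operatorname{supp}\zeta_j$ for some $j$. We claim that
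\begin{equation}\label{dense}
\big\{(\chi*\zeta_j)|_{s>0};\ \chi\in C_c^\infty(0,\eps')\big\}\quad\text{is a dense subspace of }L^2(0,\eps').
\end{equation}
Indeed, a function $\psi$ orthogonal to it satisfies $\int_0^\tau\psi(s)\zeta_j(s-\tau)\,ds=0$ for $0<\tau<\eps'$. Then $\psi=0$ by Titchmarsh's theorem.

\smallskip\noindent\emph{Step 2: $\cH=L^2(0,\eps')^m$.}
Let $i\ne j$ and $\chi\in C_c^\infty(0,\eps')$. Multiply $U$ on the left by the factor associated with $i$, $j$ and $\vartheta\chi$, where $\vartheta\neq0$. This replaces $\cA_U$ by $\cA_U+\vartheta\cB$, where $\cB$ is bounded and, for our $w$,
\[
\cB w=\big(0,(\chi*\zeta_j)|_{s>0}\,\ee_i\big).
\]
By minimality, $\ker(\cA_U+\vartheta\cB)$ contains an orthonormal family of $N$ elements. Each of them satisfies $\cA_Uw_\vartheta=-\vartheta\cB w_\vartheta$. As $\cA_U$ is Fredholm, these families converge along a sequence $\vartheta\to0$ to an orthonormal basis of $\ker\cA_U$. Each $\cB w_\vartheta$ lies in the range of $\cA_U$, which is closed. Hence $\cB$ maps $\ker\cA_U$ into that range. By \eqref{dense}, we get $L^2(0,\eps')\ee_i\subset\cH$ for all $i\ne j$.

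On the other hand, the convolution $\chi*y$ in time belongs to $\cY$, so that $(\chi*\zeta)|_{s>0}\in\cH$. Subtracting the components $i\ne j$ and using \eqref{dense} again, we get $L^2(0,\eps')\ee_j\subset\cH$.

\smallskip\noindent\emph{Step 3: every bounded $\psi$ supported in $[0,\bar T]$ equals $\Xi y|_{s>0}$ for some $y\in\cY$.}
Suppose that $\psi$ is supported in $[0,(k+1)\eps']$, where $k\eps'\le\bar T$. By Step 2, there is $y\in\cY$, vanishing for $t\ge T$, with $\Xi y=\psi(\cdot+k\eps')$ for $s>0$. Its translate by $k\eps'$ belongs to $\cY$, and its image under $\Xi$ agrees with $\psi$ for $s>k\eps'$. We subtract this image and conclude by induction on $k$.

\smallskip\noindent\emph{Step 4: $\cA_U$ is onto.}
Since the range is closed, it suffices to reach every bounded pair $(\varphi_-,\psi)$.

First, \eqref{xi} is a Volterra equation for $\hat z$. So there is a bounded $z$ for which $\hat\xi|_{s>0}=\psi$. There is also a bounded linear solution $y^1$ with this $z$ and with $y^1_-(S,\cdot)=0$. To construct it, prescribe the exit values $(J_{m+k})_{k\le\rho}=L^{-1}(z_{c_k})_{k\le\rho}$, and let the slow components vanish on the rest of $x=1$. Let $y^1_-$ vanish on $t=S$, and let the remaining components vanish on $t=0$. On $x=0$, determine $w$ from
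\[
(Zw)_{c_k}=\sum_lL_{kl}\,y^1_{m+l}(\cdot,0),\qquad w_j=z_j\quad(j\notin\{c_k\}),
\]
and set $y^1_{m+k}=(Qw)_k$ for $k>\rho$; this equality then holds for $k\le\rho$ too. For a given right-hand side in \eqref{lin}, these conditions determine first the slow components and then the others, by integration in the direction of decreasing $\sigma$. As in Lemma \ref{lem:ext}, the integration gains a factor $C/\kappa$ in the norm $\max_i\|e^{\kappa\sigma}y_i\|_\infty$. The contraction principle gives $y^1$.

Next, there is a bounded linear solution $y^2$ with $y^2(0,\cdot)=(\varphi_-,0)-y^1(0,\cdot)$ that vanishes for $t\ge\bar T$. Following \cite{LR}, let $y^f$ be the forward solution with this initial state and zero control, and take the sidewise data $(\mathbf 1_{(0,T_m)}y^f(\cdot,0),\,y^f_+(0,\cdot),\,0)$. Finite speed of propagation in each block shows that $y^2=y^f$ at $t=0$, and that $y^2=0$ for $t\ge T_m+T_{m+1}$.

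The function $\hat\xi$ of $y^2$ vanishes for $s\ge\bar T$. By Step 3, it agrees for $s>0$ with $\Xi y^3$ for some $y^3\in\cY$. Then $y^1+y^2-y^3$ provides a preimage of $(\varphi_-,\psi)$.
\end{proof}

From now on, $U$ is fixed as in Proposition \ref{prop:lin}.

\subsection{Definition of the operator}
The solution of \eqref{ode} with initial value $a$ is unique for positive times, and is given by
\[
E(s,a)=\sgn(a)\big(|a|^{1-\gamma}-(1-\gamma)Ks\big)_+^{1/(1-\gamma)} .
\]
It is $1$-Lipschitz in $a$ and $K|a|^\gamma$-Lipschitz in $s$.

Let $(\varphi,r)$ be admissible, with $\|(\varphi,r)\|_\Lip\le\eta\le\delta$, and let
\[
\cW=\{w\in\Lip([0,S])^m;\ w(0)=\varphi_-(0),\ w(S)=0,\ \|w\|_\Lip\le\delta\}.
\]
For $w\in\cW$, let $y$ be the small solution with sidewise data $((w,g(w,r)),\varphi_+,0)$. We look for $w$ such that, for some $a\in\R^m$,
\begin{equation}\label{select}
y(0,\cdot)=\varphi,\qquad \xi_i(t)=E(s_i(t),a_i)\quad\text{for }\theta_i\le t\le S,\ i\le m .
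\end{equation}
To this end we define $v=\cP(w)$ and $a$, successively for $i=m,\dots,1$, by
\begin{gather}
\Psi_i=\beta_i+\sum_{j>i}Z_{ij}v_j,\qquad a_i=\varphi_i(1)-I_i(\theta_i)+\Psi_i(\theta_i),\label{defa}\\
v_i(t)=\begin{cases}\varphi_i(X_i(t))-I_i(t)&\text{if }t\le\theta_i,\\ E(s_i(t),a_i)-\Psi_i(t)&\text{if }t\ge\theta_i.\end{cases}\label{defv}
\end{gather}
The choice of $a_i$ makes $v_i$ continuous. Recall that $w_i+I_i=y_i(0,X_i)$ on $[0,\theta_i]$ and that $Zw+\beta=\xi$. A descending induction on $i$ shows that \eqref{select} holds if and only if $v=w$, and that the vector $a$ in \eqref{select} is then the one in \eqref{defa}.

By \eqref{sideest} we have $|a|\le C(\|w\|_\infty+\|(\varphi,r)\|_\infty)\le C\delta$. Hence
\begin{equation}\label{Ezero}
E(s_i(t),a_i)=0\qquad\text{for }t\ge T_i+C\delta^{1-\gamma}.
\end{equation}
Since $X_i(0)=I_i(0)=0$ for $i\le m$, we have $v(0)=\varphi_-(0)$. Since $y(S,0)=0$, we have $z(S)=\beta(S)=0$, and so $v(S)=0$.

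We write $\Delta$ for the difference between the quantities attached to two triples $(w,\varphi,r)$, and we set
\[
D_q=\|\Delta\varphi\|_q+\|\Delta r\|_\infty,\qquad \cE=\omega\,(\|\Delta w\|_\infty+D_\infty).
\]

\begin{lem}\label{lem:P}
We have
\begin{align}
\|v\|_\Lip&\le C\big(\|w\|_\infty+\|(\varphi,r)\|_\Lip\big)^\gamma+C\delta\|w\|_\Lip,\label{P1}\\
\|\Delta v\|_\infty&\le C\big(\|\Delta w\|_2+D_\infty\big)+\cE,\label{P2}\\
|\Delta a_i-\Delta\varphi_i(1)|&\le C\Big(\|\Delta w\|_2+D_2+\sum_{i<j\le m}\|\Delta\varphi_j\|_\infty\Big)+\cE,\label{P3}\\
\|\Delta v-\cP^0\Delta w\|_2&\le CD_2+\cE.\label{P4}
\end{align}
\end{lem}

\begin{proof}
Note that $\|g(w,r)-Qw\|_\Lip\le C\delta\|w\|_\Lip+C\|r\|_\Lip$. By \eqref{sideest}, \eqref{zZ} and Proposition \ref{prop:I}(iii),
\[
\|I\|_\Lip+\|\beta\|_\Lip\le C\big(\|w\|_\infty+\|(\varphi,r)\|_\Lip\big)+C\delta\|w\|_\Lip .
\]
With the bound on $a$, this gives \eqref{P1}. In particular, all the functions in \eqref{defa}--\eqref{defv} that are evaluated at $\theta_i$, $X_i$ or $s_i$ are $C\delta^\gamma$-Lipschitz, and so is $v$. Moving $\theta_i$, $X_i$ and $s_i$ by $C\|\Delta y\|_\infty$ therefore produces errors bounded by $\cE$.

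Let $I^0$ and $\beta^0$ be the functions that appear in \eqref{P0} for $\Delta w$. We have $\Delta g(w,r)=Q\Delta w+O(\delta|\Delta w|+|\Delta r|)$. So Proposition \ref{prop:I}(i)--(ii) and \eqref{zZ} give
\begin{equation}\label{Ibeta}
\|\Delta I-I^0\|_\infty+\|\Delta\beta-\beta^0\|_\infty\le CD_2+\cE,\qquad \|I^0\|_\infty+\|\beta^0\|_\infty\le C\|\Delta w\|_2 .
\end{equation}
It follows that both $|\Delta a_i-\Delta\varphi_i(1)|$ and $\|\Delta v_i\|_\infty-\|\Delta\varphi_i\|_\infty$ are at most
\[
C\Big(\|\Delta w\|_2+D_2+\sum_{j>i}\|\Delta v_j\|_\infty\Big)+\cE .
\]
(For $t$ between the two values of $\theta_i$, compare $\Delta v_i(t)$ with its value at the smaller one.) A descending induction yields \eqref{P2} and \eqref{P3}.

Outside the intervals $|t-T_i|\le C\delta^{1-\gamma}$, the terms $E$ vanish by \eqref{Ezero}, and $t<\theta_i$ is equivalent to $t<T_i$. There we compare \eqref{defv} with \eqref{P0}, using \eqref{Ibeta} and the bound $\|(\Delta\varphi_i)\circ X_i\|_{L^2(0,\theta_i)}\le C\|\Delta\varphi\|_2$. On the intervals themselves, $\Delta v$ and $\cP^0\Delta w$ are bounded by $C(\|\Delta w\|_\infty+D_\infty)$, so their contribution to the $L^2$ norm is at most $\cE$. This proves \eqref{P4}.
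\end{proof}

\subsection{Construction of the feedback law}
The map $\cP$ need not be a contraction, so we modify it. By Proposition \ref{prop:lin}, the operator $(\Id-\cP^0)^{-1}-\Id$ is well defined and compact on $L^2$. Approximate it by an operator $\cR$ of finite rank, with range in $C_c^\infty(0,S)^m$, so closely that $\Id+\cR$ is invertible and
\[
\|\Id-(\Id+\cR)(\Id-\cP^0)\|_{L^2\to L^2}\le\tfrac14 .
\]
Set $\cF(w)=v+\cR(v-w)$. Since $\cF(w)-w=(\Id+\cR)(v-w)$, the maps $\cF$ and $\cP$ have the same fixed points. The function $\cF(w)$ has the same values as $v$ at $0$ and $S$, and it satisfies \eqref{P1}. By Lemma \ref{lem:P},
\begin{equation}\label{F2}
\|\Delta\cF\|_2\le\tfrac14\|\Delta w\|_2+CD_2+\cE,\qquad \|\Delta\cF\|_\infty\le C_1\|\Delta w\|_2+CD_\infty+\cE .
\end{equation}
Let $\|w\|_*=\|w\|_2+\|w\|_\infty/(8C_1)$, a norm equivalent to the uniform one. For small $\delta$, we obtain
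\begin{equation}\label{contr}
\|\Delta\cF\|_*\le\tfrac12\|\Delta w\|_*+C_2D_\infty .
\end{equation}

Comparison with the zero triple gives $\|\cF(w)\|_*\le\frac12\|w\|_*+C\eta$. For a large constant $C_3$, the set $\{w\in\cW;\ \|w\|_*\le C_3\eta\}$ contains the affine element of $\cW$, and it is complete. By \eqref{P1}, $\cF$ maps it into itself as soon as $C\eta^\gamma+C\delta^2\le\delta$. We choose $\eta$ accordingly. Then \eqref{select} has a solution $w$, and by \eqref{contr} it is the only one in $\cW$. From \eqref{contr}, \eqref{F2} and \eqref{P1}, these solutions satisfy
\begin{equation}\label{west}
\|\Delta w\|_\infty\le CD_\infty,\qquad\|\Delta w\|_2\le CD_2+\omega D_\infty,\qquad\|w\|_\Lip\le C\|(\varphi,r)\|_\Lip^\gamma .
\end{equation}

We now define the feedback by
\[
F(\varphi,r)=\varphi_-(1)-a .
\]
Clearly $F(0,0)=0$. By \eqref{P3} and \eqref{west},
\begin{equation}\label{Fest}
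|\Delta F_i|\le C\Big(\sum_{i<j\le m}\|\Delta\varphi_j\|_\infty+\|\Delta\varphi\|_2+\|\Delta r\|_\infty\Big)+\omega\|\Delta\varphi\|_\infty .
\end{equation}
The right-hand side is a norm on $C^0\times L^\infty$. A real function that is $1$-Lipschitz on a subset of a metric space has a $1$-Lipschitz extension to the whole space \cite{McS}. We thus extend $F$ to $C^0\times L^\infty$, keeping \eqref{Fest}.

\subsection{Existence and extinction of the solution}
Let $y$ solve \eqref{select} for the pair $(y_0,r)$. By \eqref{Ezero} and Lemma \ref{lem:ext}, $y=0$ for $t\ge T$. We extend $y$, $z$ and $\xi$ by $0$ for $t\ge S$. Then $y$ solves \eqref{pde}--\eqref{bc} for all $t>0$, and \eqref{stab} follows from \eqref{sideest} and \eqref{west}. If $\eta_0$ is small enough, then $(y(t_0,\cdot),r(t_0+\cdot))$ is admissible and has norm at most $\eta$, for every $t_0\ge0$.

Consider the translate $y(t_0+\cdot,\cdot)$ in $\Omega$. As $y$ vanishes for $t\ge T$, neither the side $t=S$ nor the cutoff in \eqref{xi} plays any role. So the function $z$ of the translate is $z(t_0+\cdot)$. Its function $\xi_i$ equals $\xi_i(t_0+\cdot)$ on $[T_i-\eps,S]$, because these values involve $z$ at positive times only.

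The second condition in \eqref{select} says that $\xi_i=E(s,a_i)$ at the time when the $i$-characteristic through $(s,1)$ reaches $x=0$, for each $s\ge0$. Since $E(t_0+s,a_i)=E(s,E(t_0,a_i))$, the translate satisfies \eqref{select} for the pair $(y(t_0,\cdot),r(t_0+\cdot))$, with $E(t_0,a_i)$ in place of $a_i$. By uniqueness in $\cW$,
\[
y_i(t_0,1)-F_i\big(y(t_0,\cdot),r(t_0+\cdot)\big)=E(t_0,a_i),\qquad t_0\ge0 .
\]
This is \eqref{law}.

\subsection{Uniqueness of the solution}
Let $\tilde y$ be another locally Lipschitz solution with the same data, and let $d=y-\tilde y$. The two solutions have the same $e(0)$, hence the same function $e$. So $d_-(t,1)$ is bounded by \eqref{Fest}, with $\Delta\varphi=d(t,\cdot)$ and $\Delta r=0$.

Assume that $d=0$ up to a time $t_0\geq0$. Let $N_i$ be the supremum of $|d_i|$ on $[t_0,t_0+\tau]\times[0,1]$, and let $N=\max_iN_i$. Take $\tau\le\delta^2$ small, depending on $\tilde y$. By \eqref{char}, $d_i$ varies by at most $C\delta N$ along each $i$-characteristic in this strip. Except within a distance $C\tau$ of $x=0$ or $x=1$, the characteristics go back to the time $t_0$. Hence $\|d(t,\cdot)\|_2\le C\delta N$. Using \eqref{Fest} and \eqref{bc}, we get
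\[
N_i\le C\sum_{i<j\le m}N_j+\omega N\quad(i\le m),\qquad N_i\le C\max_{j\le m}N_j+\omega N\quad(i>m).
\]
A descending induction gives $N\le\omega N$, with $\omega$ independent of $\tilde y$. So $N=0$ if $\delta$ was chosen small. Therefore $\tilde y=y$, and Theorem \ref{main1} is proved.\qed

\subsection{Two special cases}
We first treat two boundary controls, as in \cite[Theorem 1]{PR}.

\begin{Co}\label{cor:two}
Consider \eqref{pde} alone, with controls $y_+(t,0)$ and $y_-(t,1)$. For every $T>\max_iT_i$, the conclusion of Theorem \ref{main1} holds for all small Lipschitz data, with a law of the form \eqref{law} at each end.
\end{Co}

\begin{proof}
Regard the two halves of $[0,1]$ as the edges of a star, with continuity of $y$ as the condition at the node. Each component is incoming on one half and outgoing on the other. So $Q$ is a permutation matrix, and the sums $T_{c_k}+T_{m+k}$ for the star are the crossing times of the whole interval. Thus $T^*=\max_iT_i$.
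\end{proof}

\begin{Co}\label{cor:lin}
Assume that \eqref{pde}--\eqref{bc} is linear, with $r=0$, and let $T>T^*$. There is a feedback law
\[
y_i(t,1)=\sum_{i<j\le m}\kappa_{ij}\,y_j(t,x_{ij})+\int_0^1k_i(x)\cdot y(t,x)\,dx\qquad(i\le m),
\]
with $\kappa_{ij}\in\R$, $x_{ij}\in(0,1]$ and $k_i\in L^2(0,1)^n$, for which every $y_0\in L^2(0,1)^n$ gives a unique solution in $C^0_tL^2_x\cap C^0_xL^2_{t,loc}$. This solution vanishes for $t\ge T$.
\end{Co}

If $\operatorname{rank}Q=p$, then $T^*$ is the minimal null control time for every source term \cite{HO21}. By the corollary, it is also the minimal time of stabilization by linear feedback.

\begin{proof}
By Proposition \ref{prop:lin}, there is a unique linear solution with $y(0,\cdot)=y_0$, $y_-(S,\cdot)=0$ and $\xi_i=0$ on $(T_i,S)$. It depends continuously on $y_0\in L^2$, and it is bounded if $y_0$ is. By Lemma \ref{lem:ext} and density, it vanishes for $t\ge T$. As before, its translate by $t$ is the solution associated with $y(t,\cdot)$.

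For $i\le j\le m$, define $x_{ij}$ by $\int_0^{x_{ij}}|\mu_j|=T_i$, so that $x_{ii}=1$. By Proposition \ref{prop:I}(i),
\[
\Lambda_i(y_0)=\sum_{j=i}^mZ_{ij}I_j(T_i)-\beta_i(T_i)
\]
is a bounded linear form on $L^2$. For the translate by $t$, the numbers $I_j(T_i)$ and $\beta_i(T_i)$ equal $y_j(t,x_{ij})-w_j(t+T_i)$ and $\beta_i(t+T_i)$. These identities are clear for Lipschitz solutions, and hold for a.e.\ $t$ in general by density. So the condition $\xi_i(t+T_i)=0$ reads $\sum_{j=i}^mZ_{ij}y_j(t,x_{ij})=\Lambda_i(y(t,\cdot))$. This is a law of the announced form.

For uniqueness, let $y_0=0$, $N_i=\|y_i(\cdot,1)\|_{L^2(0,\tau)}$ and $N=\max_{i\le m}N_i$. The energy estimate gives $\|y(t,\cdot)\|_2\le CN$ for $t\le\tau$. Integrating along the characteristics, we get $\|y_j(\cdot,x)\|_{L^2(0,\tau)}\le N_j+C\sqrt\tau N$ for $j\le m$. Hence $N_i\le C\sum_{i<j\le m}N_j+C\sqrt\tau N$. So $N=0$ for a fixed small $\tau$, and we iterate.
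\end{proof}

\section{Optimality of the extinction time}
In this section $r=0$ and the controls are arbitrary. Let
\[
T_*=\max\Big\{T_m,\ \max_{1\le k\le\rho}\,(T_{c_k}+T_{m+k})\Big\}\le T^* .
\]
If $\rho=p$, then $T_*=T^*$. The same holds if $\rho=m$, since then some $c_k$ equals $m$. Thus $T_*=T^*$ whenever the first $\min(m,p)$ rows of $Q$ are independent.

\begin{thm}\label{main2}
\begin{enumerate}
\item[(i)] Let $0<T<T_*$. For no system \eqref{pde}--\eqref{bc} can one assign to each small admissible $y_0$ a solution that vanishes for $t\ge T$, in such a way that $\|y\|_\infty\le C_0\|y_0\|_\infty$ for some constant $C_0$, and $\|y\|_\Lip\to0$ as $\|y_0\|_\Lip\to0$.
\item[(ii)] Assume that $T_*<T^*$, and let $0<T<T^*$. Consider any linear equation \eqref{pde}, with the boundary condition given by $g(w)=Qw+w_m^2\,\ee_{\rho+1}$. There are arbitrarily small admissible data $y_0$ from which no Lipschitz solution vanishes for $t\ge T$.
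\end{enumerate}
Consequently, for every linear system, $T^*$ is the least threshold for which Theorem \ref{main1} holds for all the systems with that linearization.
\end{thm}

\begin{proof}
We take $S>T+T_m$ and $y_0=\phi\,\ee_i$, where $i\le m$ and $\phi(0)=0$. For $j\le m$ and $t<\theta_j$ we have
\begin{equation}\label{early}
w_j=-I_j\quad(j\ne i),\qquad w_i=\phi\circ X_i-I_i .
\end{equation}

(i) Suppose first that $T<T_{c_k}+T_{m+k}$ for some $k\le\rho$. Let $i=c_k$, and let $\mathcal O$ be a nonempty open interval whose closure lies in $(\max(0,T-T_{m+k}),T_i)$. For small data and $t\in\mathcal O$, the curves $\Gamma_{m+l}(t)$ with $l\le k$ leave $\Omega$ after the time $T$. So $z_i=0$ on $\mathcal O$. By \eqref{zZ} and \eqref{early}, $\phi\circ X_i$ is, on $\mathcal O$, a fixed linear combination of the $I_j$, up to $O(|w|^2)$. If instead $T<T_m$, the same conclusion holds with $i=m$ and $\overline{\mathcal O}\subset(T,T_m)$, because $w_m=0$ there.

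Proposition \ref{prop:I}(i)--(ii), with $\tilde y=0$, now gives for $t,t'\in\mathcal O$
\[
|\phi(X_i(t))-\phi(X_i(t'))|\le C\big(|t-t'|^{1/2}+\|y\|_\Lip\big)\|y\|_\infty .
\]
Replace $\phi$ by $\vartheta\phi$, divide by $\vartheta$ and let $\vartheta\to0$. We obtain
\[
|\phi(X^0_i(t))-\phi(X^0_i(t'))|\le CC_0|t-t'|^{1/2}\|\phi\|_\infty ,
\]
where $X_i^0$ is the exit abscissa for \eqref{lin}. This cannot hold for all $\phi\in C_c^\infty(0,1)$.

(ii) Here $\rho<p$ and $T^*=T_m+T_{m+\rho+1}$. Take $i=m$, and let $\phi$ be Lipschitz but of class $C^1$ on no interval. Suppose that a Lipschitz solution vanishes for $t\ge T$. Row $\rho+1$ of $Q$ is a combination of the preceding rows. So $w_m^2$ is a linear combination of the traces $y_{m+l}(\cdot,0)$, $l\le\rho+1$. On the nonempty interval $(\max(0,T-T_{m+\rho+1}),T_m)$, these traces equal $-I_{m+l}$, since $J_{m+l}=0$ there.

By Proposition \ref{prop:I}(i), both $w_m^2$ and $I_m$ are of class $C^1$ on a subinterval. On a still smaller interval, $w_m$ either vanishes identically or has no zero. In both cases $w_m$ is of class $C^1$ there. By \eqref{early}, $\phi$ is then of class $C^1$ on some interval, a contradiction.
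\end{proof}

\begin{Rk}
The strict inequality $T>T^*$ is needed in Theorem \ref{main1}. Indeed, null controllability at the time $T^*$ itself can fail already for linear systems \cite{CN19}.
\end{Rk}

\section{Application to channels with slope and friction}
We consider the network of \cite[Section 5]{PR}. It is a finite tree whose edges $[0,l_i]$ are oriented toward a root, which is a simple node. We write $j\to i$ if edge $j$ ends where edge $i$ begins. On each edge, the depth $H_i$ and the velocity $V_i$ satisfy
\begin{equation}\label{SV}
\partial_tH_i+\partial_x(H_iV_i)=0,\qquad \partial_tV_i+\partial_x\Big(\frac{V_i^2}2+g_0H_i\Big)=\mathcal S_i(x,H_i,V_i).
\end{equation}
Here $g_0$ is the gravity constant, and $\mathcal S_i$ is any smooth function, which accounts for slope and friction. At a multiple node, the flow rates $q_i=H_iV_i$ satisfy
\begin{equation}\label{node}
q_i(t,0)=\sum_{j\to i}q_j(t,l_j).
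\end{equation}
Let $(H_i^*(x),V_i^*(x))_i$ be a smooth steady solution of \eqref{SV}--\eqref{node} with $|V_i^*|<\sqrt{g_0H_i^*}$. Its flow rates $q_i^*$ are constant.

As in \cite{PR}, a control acts at the final point of each edge. At a simple node other than the root, we allow either a second control or the condition $q_i(t,0)=q_i^*$. Set
\[
\tau_i^\pm=\int_0^{l_i}\frac{dx}{\sqrt{g_0H_i^*}\pm V_i^*},\qquad
\tau_i=\begin{cases}\max(\tau_i^+,\tau_i^-)&\text{if edge $i$ has two controls},\\ \tau_i^++\tau_i^-&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{main3}
(Network of open channels) For every $T>\max_i\tau_i$, there is a time-independent feedback law of the form \eqref{law}, where $F$ is a function of the current state of the network, with the following property. Initial data that satisfy the uncontrolled node conditions, and are close enough to the steady state in the Lipschitz norm, give a unique global Lipschitz solution. It satisfies
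\[
(H_i,V_i)(t,\cdot)=(H_i^*,V_i^*)\qquad\text{for all $i$ and all }t\ge T .
\]
Moreover, the steady state is stable in the Lipschitz norm.
\end{thm}

\begin{proof}
On edge $i$, rescaled to $[0,1]$, let $y_1$ and $y_2$ be the deviations of $V_i-2\sqrt{g_0H_i}$ and $V_i+2\sqrt{g_0H_i}$ from their steady values. Then \eqref{SV} takes the form \eqref{pde}, with $m=p=1$, $T_1=\tau_i^-$ and $T_2=\tau_i^+$. At $y=0$,
\[
\frac{\partial q_i}{\partial y_1}=\frac12\sqrt{\frac{H_i^*}{g_0}}\big(\sqrt{g_0H_i^*}-V_i^*\big)>0,\qquad
\frac{\partial q_i}{\partial y_2}=\frac12\sqrt{\frac{H_i^*}{g_0}}\big(\sqrt{g_0H_i^*}+V_i^*\big)>0 .
\]
By the implicit function theorem, the condition $q_i(t,0)=q_i^*+r(t)$ has locally the form \eqref{bc}, with $Q\ne0$. So $\rho=1$, $T_{m+\rho+1}=0$ and $T^*=\tau_i^-+\tau_i^+$. Theorem \ref{main1} therefore allows any extinction time larger than $\max(T^*,T_0)$. In particular, the times do not add up along the tree.

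Choose times $T^{(i)}\in(\max_k\tau_k,T]$ such that $T^{(j)}<T^{(i)}$ whenever $j\to i$. We prove by induction, starting from the leaves, that the theorem holds with the time $T^{(i)}$ for the subtree formed by edge $i$ and all the edges upstream of it.

If edge $i$ begins at a simple node, we apply Corollary \ref{cor:two}, or Theorem \ref{main1} with $r=0$. Otherwise, the upstream closed loops are autonomous and do not depend on edge $i$. By the induction hypothesis,
\[
r(t)=\sum_{j\to i}\big(q_j(t,l_j)-q_j^*\big)
\]
is uniquely determined, vanishes for $t\ge T_0:=\max_{j\to i}T^{(j)}$, and tends to $0$ in the Lipschitz norm with the initial deviation. By uniqueness, $r(t+\cdot)$ is a fixed function of the upstream state at time $t$. Hence the law given by Theorem \ref{main1} for edge $i$ and the time $T^{(i)}$ is a time-independent function of the state of the subtree. Existence, uniqueness, extinction and stability on edge $i$ follow from that theorem.
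\end{proof}

\begin{Rk}
The case $T<T_m$ in the proof of Theorem \ref{main2}(i) does not use the boundary condition. It applies to each edge, in both orientations. So no control strategy with the bounds stated there, which ours satisfies by \eqref{stab}, has an extinction time below $\max_i\max(\tau_i^+,\tau_i^-)$. The time in Theorem \ref{main3} is thus optimal up to a factor of at most $2$.
\end{Rk}

\section*{Appendix: Proof of Proposition \ref{prop:I}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $t_j=S$ for $j\le m$ and $t_j=0$ for $j>m$. For $q:\Omega\to\R^n$, set $(Pq)_j(t,x)=\int_{t_j}^tq_j(s,x)\,ds$. Note that
\begin{equation}\label{PM}
(PMq)_j(t,x)=\sum_kM_{jk}(x)\big((Pq)_k(t,x)-(Pq)_k(t_j,x)\big).
\end{equation}
Let $q$ be a Lipschitz function with $\partial_xq+\mu\partial_tq=Mq+R$. Then $Y=Pq$ satisfies
\begin{equation}\label{prim}
\partial_tY=q,\qquad\partial_xY+\mu\partial_tY=W+PR,\qquad W_j=\mu_jq_j(t_j,x)+(PMq)_j .
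\end{equation}
Along an arc $\Gamma$ of slope $dt/dx=\mu_i+O(\delta)$, we thus have
\[
\frac{dY_j}{dx}=(\mu_i-\mu_j)q_j+W_j+O\big(\delta\|q\|_\infty+\|PR\|_\infty\big).
\]
Multiply by $\alpha_{ij}$, sum over $j$ and integrate by parts. By \eqref{alpha}, we get
\begin{equation}\label{G}
\int_\Gamma(Mq)_i\,dx=G_\Gamma(q)+O\big(\delta\|q\|_\infty+\|PR\|_\infty\big),
\end{equation}
where
\[
G_\Gamma(q)=[(\alpha Y)_i]_\Gamma-\int_\Gamma(\alpha'Y+\alpha W)_i\,dx .
\]

\smallskip\noindent\emph{Proof of (i).}
Let $q$ be a Lipschitz solution of \eqref{lin} with data $b$, and let $\Gamma^0_i(t)$ denote the characteristics of \eqref{lin}. There is then no error term in \eqref{G}, so that $I_i^0[b](t)=G_{\Gamma_i^0(t)}(q)$. By \eqref{prim}, the norms of $\partial_tY$ in $L^\infty_xL^2_t$ and of $\partial_xY$ in $L^\infty_tL^2_x$ are at most $C\|b\|_2$. Hence $Y$, and $PMq$ by \eqref{PM}, are bounded by $C\|b\|_2$ in $C^{1/2}(\Omega)$. The remaining terms of $G$ are the integrals
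\[
\int_0^{X_i^0(t)}\alpha_{ij}\,\mu_j\,q_j(t_j,x)\,dx ,
\]
which obey the same H\"older bound by the Cauchy--Schwarz inequality. The estimate follows, and it extends to $b\in L^2$ by density. For Lipschitz $q$, the functions $Y$ and $PMq$ are of class $C^1$, by \eqref{prim} and \eqref{PM}. So $I_i^0$ is of class $C^1$, except possibly when the exit point is a corner of $\Omega$.

\smallskip\noindent\emph{Proof of (ii).}
The difference $d=y-\tilde y$ satisfies the equation for $q$ with
\[
R=\big(h(x,y)-h(x,\tilde y)-Md\big)-\big(B(x,y)-B(x,\tilde y)\big)\partial_t\tilde y-\big(B(x,y)-\mu\big)\partial_td .
\]
The first two terms are $O(\delta|d|)$. In the third we integrate by parts in $t$. With $\varrho=\delta\|b-\tilde b\|_\infty$, this gives $\|PR\|_\infty\le C\varrho$.

Let $d^0$ be the solution of \eqref{lin} with data $b-\tilde b$. The function $Y=P(d-d^0)$ has zero sidewise data, and it solves $\partial_xY+\mu\partial_tY=PM(d-d^0)+PR$. By \eqref{PM} and Gronwall's lemma, $\|Y\|_\infty\le C\varrho$.

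Let $\Gamma=\Gamma_i(t)$ be the characteristic of $y$. Up to errors $O(\varrho)$, we have successively
\[
I_i(t)-\tilde I_i(t)\simeq[d_i]_\Gamma\simeq\int_\Gamma(Md)_i\,dx\simeq G_\Gamma(d)\simeq G_\Gamma(d^0)\simeq G_{\Gamma_i^0(t)}(d^0)=I_i^0[b-\tilde b](t).
\]
The first step holds because the exit points for $y$ and $\tilde y$ differ by $O(\|d\|_\infty)$, and $\tilde y$ is $C\delta$-Lipschitz. The next three steps use \eqref{char}, \eqref{G} and the bound on $Y$. The last one holds because $Pd^0$ and $PMd^0$ are $C\|d^0\|_\infty$-Lipschitz, while the two arcs and their endpoints are $O(\delta)$ apart.

\smallskip\noindent\emph{Proof of (iii).}
Let $\tau>0$ be small, $d=y(\cdot+\tau,\cdot)-y$ and $\varrho=\tau(\|y\|_\infty+\delta\|y\|_\Lip)$. Let $\Gamma$ be the initial arc of $\Gamma_i(t)$, up to the first abscissa at which $\Gamma_i(t)$, its translate by $\tau$, or $\Gamma_i(t+\tau)$ leaves $\Omega$.

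The parts of $\Gamma_i(t)$ and $\Gamma_i(t+\tau)$ beyond this abscissa have length $O(\tau)$. By \eqref{side}, $|dy_i/dx|\le C\|y\|_\infty$ along them. Also, $\Gamma_i(t+\tau)$ stays within $C\delta\tau$ of the translate of $\Gamma$. With \eqref{char}, this gives
\[
I_i(t+\tau)-I_i(t)=[d_i]_\Gamma+O(\varrho)=\int_\Gamma(Md)_i\,dx+O(\varrho).
\]
Now let $Y(t,x)=\int_t^{t+\tau}y(s,x)\,ds$. Then $Y=O(\varrho)$, $\partial_tY=d$ and, by \eqref{side}, $\partial_xY+\mu d=O(\varrho)$. Hence $dY_j/dx=(\mu_i-\mu_j)d_j+O(\varrho)$ along $\Gamma$. Multiplying by $\alpha_{ij}$ and integrating by parts as before, we find $\int_\Gamma(Md)_i\,dx=O(\varrho)$. Since also $\|I\|_\infty\le2\|y\|_\infty$, this proves (iii).\qed

\end{document}
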